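\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ScaledBuy}{\textsc{ScaledBuy}}
\newcommand{\RoB}{\textsc{RentOrBuy}}

\title{Multicommodity Rent-or-Buy: A 3.42-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{multicommodity rent-or-buy problem}, given amounts of flow must be routed between pairs of vertices. Each edge can be rented per unit of flow, or bought once for unlimited use. The problem generalizes Steiner forest.

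Kumar, Gupta, and Roughgarden gave the first constant-factor approximation in 2002. A sequence of sampling algorithms lowered the factor to $5$, a bound reached by Fleischer, K\"onemann, Leonardi, and Sch\"afer in 2006.

We give a randomized $3.42$-approximation. The main new step multiplies all edge lengths by one uniformly random number before growing moats. This buys nearly complete connections often enough to keep the rent low, while the expected cost of the bought edges remains at most twice the dual value.
\end{abstract}

\section{Introduction}

Capacity in a network is usually cheaper in bulk, so it pays to gather traffic on a few shared links. A basic model of this effect offers two options on every edge: rent capacity at a price proportional to the flow, or buy the edge at a fixed price. This paper gives a $3.42$-approximation for this model with arbitrary source--sink pairs.

Formally, we are given a connected undirected graph $G=(V,E)$ with nonnegative edge lengths $c_e$, pairs of vertices $(s_1,t_1),\dots,(s_k,t_k)$ with demands $f_j>0$, and a number $M>0$. All numbers are rational. For $F\subseteq E$, let $d_F$ be the shortest-path distance after the lengths of the edges in $F$ are set to zero. The \emph{multicommodity rent-or-buy problem (MRoB)} asks for a set $F$ of bought edges that minimizes
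\[
M\cdot c(F)+\sum_{j=1}^k f_j\, d_F(s_j,t_j).
\]

An $O(\log n)$-approximation follows from tree embeddings~\cite{AA97,FRT04}. Kumar, Gupta, and Roughgarden~\cite{KGR02} found the first constant-factor approximation. Gupta, Kumar, P\'al, and Roughgarden~\cite{GKPR} obtained the factor $12$ by the \emph{sample-and-augment} method: buy a Steiner forest for a random sample of the pairs, and let the other pairs rent. Their analysis rests on \emph{strict cost shares}, which bound the rent of a pair by the share of the forest that it would have paid for had it been sampled. Becchetti, K\"onemann, Leonardi, and P\'al~\cite{BKLP07} improved the factor to $6.828$. Fleischer, K\"onemann, Leonardi, and Sch\"afer~\cite{FKLS} improved it to $5$, which to our knowledge is the best published bound. They also showed that this framework, used with the Steiner forest algorithms then known, cannot give a factor below $4.67$.

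Two special cases are better understood. When all pairs share a sink, sampling gives the factor $3.55$~\cite{GKR03}, which Eisenbrand, Grandoni, Rothvo\ss, and Sch\"afer~\cite{EGRS10} lowered to $2.92$. When every demand is at least $M$, the problem is Steiner forest. Its classical factor $2$~\cite{AKR95,GW95} was recently beaten~\cite{AGHJM25sf,GT25}. A cheaper forest does not by itself help with MRoB, since the forest must also be useful to the pairs outside the sample.

This last requirement is what makes the general problem harder than the single-sink case. With one sink, the bought edges form a single tree, and an unsampled source can rent a path to the nearest sampled source. With many pairs, the bought edges form many components. The moats that the primal-dual algorithm grows around these components may almost touch, forming a long chain. A pair at the two ends of the chain would receive a tiny cost share if it were sampled, yet it pays a large rent if it is not.

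\subsection{Overview of Contribution}

Our result is the following.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm for the multicommodity rent-or-buy problem whose expected cost is at most $3.42$ times the optimum.
\end{theorem}

Section~\ref{sec:moats} develops the subroutine that buys edges, and Section~\ref{sec:alg} states the algorithm. In Section~\ref{sec:analysis}, Theorem~\ref{thm:ratio} proves the ratio and Theorem~\ref{thm:time} bounds the running time. All proofs are self-contained. We do not know whether the analysis is tight.

\paragraph{Moat growing at a random scale.}
In timed moat growing, every terminal has a lifetime, and each component with a living terminal colors its outgoing edges at unit speed. Usually one buys only fully colored paths. We first multiply all lengths by a uniformly random $u\in[0,1]$ and keep the lifetimes unchanged.

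For example, take two terminals at distance $g\ge1$ with lifetime $1/2$. The path between them is bought with probability $1/g$. Its expected cost is $1$, which is its colored length, and the expected length left to rent is $g-1$, which is its uncolored length. Lemma~\ref{lem:scaling} extends this to all instances. The cost of the bought edges is at most twice the derivative of the dual value with respect to $u$. Likewise, each rent is at most the derivative of a \emph{residual distance}. Integrating over $u$ bounds both expectations.

\paragraph{Our algorithm.}
We sample the pairs and run the primal-dual algorithm of~\cite{AKR95,GW95} on the sample, only to record when each pair becomes connected. We then give each terminal twice that time as its lifetime, and buy edges at a random scale. Sampling comes from~\cite{GKR03,GKPR}, and sampling at a rate below $1/M$ from~\cite{EGRS10}. Extending lifetimes by a constant factor is an idea of~\cite{GKPR,BKLP07}.

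\paragraph{Analysis.}
We divide the moats into those that separate exactly one sampled pair and those that separate several. Let $Y_1$ and $Y_2$ be the total growth of the two classes. The proof has three parts.
\begin{itemize}
\item The residual distance of a pair is at most twice the growth of the moats that would separate only this pair if it were added to the sample. These cost shares are those of~\cite{GKPR}. The factor $2$ for residual distances is new.
\item Doubling the lifetimes adds little to the dual value. We charge the increase to the moats of the original run.
\item A moat of the first class cuts the optimal routes of the sampled pairs either in an edge used by a single sampled pair, or in at least two edges. An edge bought by the optimum is unlikely to have exactly one sampled user, so this gives a stronger lower bound on the optimum. Distinguishing moats that cut one edge of an optimal solution from those that cut several is a technique of Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi~\cite{AGHJM24,AGHJM25pcf} for prize-collecting forests.
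\end{itemize}

\subsection{Preliminaries}

\paragraph{Graph notation.}
We buy and contract all edges of length zero and discard pairs with $s_j=t_j$. Thus all lengths are positive, and we may assume $k\ge1$. Dividing the objective by $M$ and writing $q_j=f_j/M$, we minimize
\[
\cost(F)=c(F)+\sum_j q_j\,d_F(s_j,t_j).
\]
Let $\OPT$ be the minimum, and let $d=d_\emptyset$. For $W\subseteq V$, the set $\delta(W)$ consists of the edges with exactly one end in $W$. We say that $W$ \emph{separates} a pair if it contains exactly one of its two vertices. We write $(a)_+=\max(a,0)$.

\paragraph{Poisson variables.}
Throughout, the sampling rate is
\[
p=\frac{1+e^{-2}}{2}=0.5676\ldots
\]
Define $b(0)=0$, $b(1)=1$, and $b(n)=1/2$ for $n\ge2$.

\begin{lemma}\label{lem:poisson}
Let $N$ be Poisson with mean $\lambda$.
\begin{enumerate}
\item[(a)] $\Ex[N\,g(N-1)]=\lambda\,\Ex[g(N)]$ for every nonnegative function $g$.
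\item[(b)] $\Ex[b(N)]\le\min(\lambda,p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $n\Pr[N=n]=\lambda\Pr[N=n-1]$. For (b), the bound $\lambda$ follows from $b(n)\le n$. Moreover, $\Ex[b(N)]=\frac12\bigl(1+(\lambda-1)e^{-\lambda}\bigr)$, which is largest at $\lambda=2$, where it equals $p$.
\end{proof}

\section{Timed Moat Growing}\label{sec:moats}

A \emph{terminal} is a labelled copy of a vertex, so several terminals may share a location. A \emph{timed run} is specified by a finite set $X$ of terminals and positive \emph{lifetimes} $\ell(x)$. Terminal $x$ is \emph{alive} at time $\tau$ if $\tau<\ell(x)$.

Each edge $e$ is a segment of length $c_e$, uncolored at time $0$. The \emph{moats} at time $\tau$ are the vertex sets of the components formed by the fully colored edges. A moat is \emph{active} if it contains an alive terminal. Every vertex of an active moat colors each incident edge from its own end at unit speed, until that edge is fully colored. Moats only merge, so all the moats of a run form a laminar family.

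Let $y_W$ be the total time for which $W$ is an active moat. Since $W$ colors every edge of $\delta(W)$ during that time,
\begin{equation}\label{eq:packing}
\sum_{W:\,e\in\delta(W)}y_W\le c_e\qquad\text{for all }e\in E.
\end{equation}
Let $\rho_\tau$ be the shortest-path distance when each edge has its uncolored length at time $\tau$. It is nonincreasing in $\tau$, and it is zero exactly for vertices in a common moat.

\begin{definition}\label{def:residual}
The \emph{dual value} of a timed run is $D=\sum_W y_W$. For every two terminals $x,x'$, add to $G$ an edge between their locations of length $\rho_\tau(x,x')$, where $\tau=\min(\ell(x),\ell(x'))$. The shortest-path distance $\varphi$ in the resulting graph is the \emph{residual distance} of the run.
\end{definition}

Thus $\varphi\le d$, and $\varphi(x,x')\le\rho_\tau(x,x')$ whenever $\tau\le\min(\ell(x),\ell(x'))$.

\subsection{Sub-procedures}

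\paragraph{The table of a run.}
It is convenient to follow a run on the terminals alone. We keep a symmetric \emph{table} $w$ of weights between the remaining terminals, starting from $w=d$. Every positive entry decreases at rate $2$ until it reaches zero. At time $\ell(z)$, terminal $z$ is \emph{eliminated}: for all other remaining terminals $x,x'$ we set
\[
w(x,x')\gets\min\{w(x,x'),\ w(x,z)+w(z,x')\},
\]
and then we remove $z$. Terminals with equal lifetimes are eliminated in a fixed order. The entries need not satisfy the triangle inequality. The \emph{table distance} is the shortest-path distance they define on the remaining terminals.

\paragraph{\ScaledBuy.}
Algorithm~\ref{alg:buy} maintains such a table, but starts from $u\cdot d$ for a random $u$. Each iteration of its main loop is a \emph{phase}. In each phase it connects the terminals whose entries reach zero. The paths it buys are measured in the original lengths.

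\begin{algorithm}[ht]
\caption{Buying edges at a random scale}\label{alg:buy}
\begin{algorithmic}[1]
\Procedure{ScaledBuy}{$G,X,\ell$}
\State Draw $u$ uniformly from $[0,1]$
\State $w\gets u\cdot d$; \ $A\gets X$; \ $F\gets\emptyset$; \ $\tau\gets0$
\While{$A\ne\emptyset$}
  \State $\Delta\gets\min_{x\in A}\ell(x)-\tau$; \ $\tau\gets\tau+\Delta$
  \State $B\gets$ a minimum spanning forest, under $w$, of $\bigl(A,\{xx':w(x,x')\le2\Delta\}\bigr)$
  \State For each $xx'\in B$, find a shortest $x$--$x'$ path under $d_F$; then add all these paths to $F$
  \State $w(x,x')\gets(w(x,x')-2\Delta)_+$ for all $x,x'\in A$ \label{line:decrease}
  \State Eliminate from $w$ and $A$ every terminal $z$ with $\ell(z)=\tau$
\EndWhile
\State \Return $F$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Useful properties}

We begin with the standard fact that more growth gives larger moats.

\begin{lemma}\label{lem:monotone}
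Suppose a second timed run is obtained from a first by adding terminals or increasing lifetimes. Then at every time, each moat of the first run is contained in a moat of the second.
\end{lemma}
\begin{proof}
We use induction over the times at which moats of the first run merge. Suppose the claim holds before such a time $\tau$. Before $\tau$, a vertex in an active moat of the first run is also in an active moat of the second. Hence every edge that is fully colored at time $\tau$ in the first run is fully colored in the second. So the claim holds at $\tau$, and it persists until the next merge of the first run.
\end{proof}

The next lemma shows that the table describes the run. In particular, two alive terminals lie in the same moat exactly when a path of zero entries joins them.

\begin{lemma}\label{lem:table}
At every time $\tau$, both before and after any eliminations, the table distance between two remaining terminals equals $\rho_\tau$.
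\end{lemma}
\begin{proof}
This holds at time $0$, and an elimination does not change the table distance between the other terminals. It remains to consider an interval $[\tau,\tau+\Delta]$ in which the set $A$ of remaining terminals is fixed. Let $\mu$ be the shortest-path distance on $A$ for the weights $(\rho_\tau(x,x')-2\Delta)_+$.

By induction, $\rho_\tau$ is the table distance at time $\tau$. For nonnegative $a_i$ we have $(\sum_i a_i-2\Delta)_+\ge\sum_i(a_i-2\Delta)_+$. Hence $\mu$ is also the shortest-path distance for the weights $(w-2\Delta)_+$, that is, the table distance at time $\tau+\Delta$. We show that $\mu=\rho_{\tau+\Delta}$ on $A$.

Contract everything colored by time $\tau$, and extend $\rho_\tau$ to the points of the remaining segments. Color now spreads from $A$ at unit speed. The points colored during the interval are therefore those within distance $\Delta$ of $A$. On a shortest path between two terminals of $A$, the first and last $\Delta$ units become colored. Thus $\rho_{\tau+\Delta}\le\mu$.

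For the converse, fix $x\in A$ and define, for each point $v$,
\[
g(v)=\min_{z\in A}\bigl\{\mu(x,z)+(\rho_\tau(z,v)-\Delta)_+\bigr\}.
\]
This function is $1$-Lipschitz for $\rho_\tau$. If $v$ is within distance $\Delta$ of $x'\in A$, then $g(v)=\mu(x,x')$, because for every $z\in A$,
\[
\mu(x,x')\le\mu(x,z)+(\rho_\tau(z,x')-2\Delta)_+\le\mu(x,z)+(\rho_\tau(z,v)-\Delta)_+ .
\]
So $g$ is constant along colored stretches. Every $x$--$x'$ path therefore has uncolored length at least $g(x')-g(x)=\mu(x,x')$.
\end{proof}

We can now prove the guarantee of \ScaledBuy. It refers to the run with the original, unscaled lengths.

\begin{lemma}\label{lem:scaling}
Let $D$ and $\varphi$ be the dual value and residual distance of the timed run on $(X,\ell)$. The output $F$ of $\ScaledBuy(G,X,\ell)$ satisfies
\[
\Ex[c(F)]\le2D\qquad\text{and}\qquad\Ex[d_F(s,t)]\le\varphi(s,t)\quad\text{for all }s,t\in V.
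\]
\end{lemma}
\begin{proof}
The phases do not depend on $u$. Let $A_i$ and $\Delta_i$ be the terminal set and length of phase $i$. Let $w_i$ be the table at its start, $B_i$ its forest, and $F_i$ the set bought by its end, with $F_0=\emptyset$.

\emph{Two functions of $u$.} Let $m_i(u)$ be the weight of a minimum spanning tree on $A_i$ under the weights $\min(w_i/2,\Delta_i)$, and put
\[
D(u)=\sum_i\bigl(\Delta_i+m_i(u)\bigr).
\]
Take $u=1$. By Lemma~\ref{lem:table}, the number of active moats $\xi$ time units into phase $i$ is the number of components of $(A_i,\{xx':w_i(x,x')\le2\xi\})$. This is one more than the number of edges with $w_i>2\xi$ in a minimum spanning tree. Integrating over $\xi$ gives $D(1)=D$.

Next, give the edges of $G$ the lengths $u\,c_e$. Join every two terminals by an edge whose length is their table distance just after Line~\ref{line:decrease} of the last phase containing both. Let $\varphi^u$ be the resulting shortest-path distance. Then $\varphi^0=0$, and $\varphi^1=\varphi$ by Lemma~\ref{lem:table}.

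All table entries at all stages, the truncated weights, the table distances, and the functions $m_i$ and $\varphi^u(s,t)$ are continuous, nondecreasing, and piecewise linear in $u$, with finitely many pieces. Fix $u\in(0,1)$ that is not a breakpoint of any of them, and denote the derivative in $u$ by $\partial$. At such a point, the derivative of a minimum equals the derivative of any term that attains it.

\emph{Slopes of the entries.} We claim that after Line~\ref{line:decrease} of phase $i$, and after each elimination in that phase,
\begin{equation}\label{eq:slope}
\partial w(x,x')\ge d_{F_i}(x,x')\qquad\text{for all remaining }x,x'.
\end{equation}
Initially $\partial w=d=d_{F_0}$. Consider Line~\ref{line:decrease} of phase $i$. If $w_i(x,x')>2\Delta_i$, the slope is unchanged, and $d_{F_i}\le d_{F_{i-1}}$. Otherwise $x$ and $x'$ are connected in $B_i$, so $d_{F_i}(x,x')=0$. An elimination of $z$ preserves~\eqref{eq:slope} because $d_{F_i}(x,z)+d_{F_i}(z,x')\ge d_{F_i}(x,x')$. This proves the claim.

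\emph{Integration.} The forest $B_i$ extends to a minimum spanning tree for the truncated weights, and its own edges have truncated weight $w_i/2$. By~\eqref{eq:slope} for the previous phase,
\[
2\,\partial D(u)\ \ge\ \sum_i\sum_{xx'\in B_i}\partial w_i(x,x')\ \ge\ \sum_i\sum_{xx'\in B_i}d_{F_{i-1}}(x,x')\ \ge\ c(F).
\]
Also by~\eqref{eq:slope}, the slope of each edge in the graph defining $\varphi^u$ is at least the $d_F$-distance between its ends. Summing along a shortest path gives $\partial\varphi^u(s,t)\ge d_F(s,t)$. Integrate both inequalities over $u\in[0,1]$, and use $D(0)\ge0$ and $\varphi^0=0$.
\end{proof}

\section{3.42-Approximation Algorithm for MRoB}\label{sec:alg}

Let $S$ be a multiset of pairs, each with its own two terminals. The \emph{AKR run} on $S$ is the moat growing of~\cite{AKR95,GW95}, in which a moat is active exactly when it separates a pair of $S$. Let $T_i>0$ be the first time at which the terminals of pair $i$ lie in one moat. A moat separates a pair exactly when it contains a terminal of a pair that is not yet connected. Hence the AKR run is the timed run in which both terminals of pair $i$ have lifetime $T_i$.

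The \emph{doubled run} on $S$ is the timed run with lifetimes $2T_i$. We write $D_S$ and $\varphi_S$ for its dual value and residual distance. Algorithm~\ref{alg:main} applies \ScaledBuy{} to the doubled run of a random sample.

\begin{algorithm}[ht]
\caption{MRoB approximation algorithm}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{RentOrBuy}{$G,(s_j,t_j,q_j)_{j=1}^k$}
\State Put each pair $j$ in $S$ independently with probability $1-e^{-pq_j}$
\State Perform the AKR run on $S$ and record the times $T_i$
\State Let $X$ be the terminals of $S$, and give both terminals of pair $i$ the lifetime $\ell=2T_i$
\State $F\gets\ScaledBuy(G,X,\ell)$
\State Buy $F$, and route every demand on a shortest path under $d_F$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\section{Analysis of the Algorithm}\label{sec:analysis}

Repeating a pair changes neither the AKR run nor the doubled run. So $D_S$ and $\varphi_S$ depend only on which pairs occur in $S$. We may therefore let $S$ contain $N_j$ \emph{copies} of pair $j$, where the $N_j$ are independent Poisson variables with means $pq_j$. For a copy $i$, we write $S-i$ for the sample without that one copy.

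From now on, $y_W$, $\rho_\tau$, and $T_i$ refer to the AKR run on $S$.

\begin{definition}
Let $n(W)$ be the number of copies in $S$ separated by $W$. Put
\[
Y_1=\sum_{W:\,n(W)=1}y_W,\qquad Y_2=\sum_{W:\,n(W)\ge2}y_W .
\]
For a copy $i$, let $A_i(\tau)$ be the total growth, up to time $\tau$, of the moats that separate $i$ and no other copy. Thus $\sum_{i\in S}A_i(T_i)=Y_1$.
\end{definition}

\paragraph{A lower bound on the optimum.}
We first compare the two classes of moats with an optimal solution.

\begin{lemma}\label{lem:lower}
$\Ex[Y_1+Y_2/2]\le p\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $F^*$ be optimal, and let $P_j$ be a simple shortest $s_j$--$t_j$ path under $d_{F^*}$. Put $x_e=\sum_{j:\,e\in P_j}q_j$. Then
\[
\OPT=c(F^*)+\sum_{e\notin F^*}c_ex_e\ \ge\ \sum_e c_e\min(1,x_e).
\]
Let $n_e=\sum_{j:\,e\in P_j}N_j$ be the number of copies whose path uses $e$. It is Poisson with mean $px_e$.

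If $n(W)\ge1$, the path of a separated copy uses an edge $e\in\delta(W)$, and $b(n_e)\ge1/2$. Suppose that $n(W)=1$. If $n_e=1$, then $b(n_e)=1$. Otherwise a second copy uses $e$. That copy is not separated by $W$, so its path contains another edge $e'\in\delta(W)$, and $b(n_e)+b(n_{e'})\ge1$. Together with~\eqref{eq:packing}, this gives
\[
Y_1+\frac{Y_2}{2}\ \le\ \sum_Wy_W\sum_{e\in\delta(W)}b(n_e)\ \le\ \sum_ec_e\,b(n_e).
\]
Finally, $\Ex[b(n_e)]\le p\min(1,x_e)$ by Lemma~\ref{lem:poisson}(b).
\end{proof}

\paragraph{The residual distance of one pair.}
Fix a copy $j\in S$ with terminals $s,t$. Our next aim is to bound $\varphi_{S-j}(s,t)$ in terms of the AKR run on $S$. Let $X'$ be the terminals of $S-j$, and let $T'_i$ be the connection times in the AKR run on $S-j$. The \emph{mixed run} is the timed run in which the terminals of each copy $i\in S-j$ have lifetime $T'_i$, while $s$ and $t$ have lifetime $d(s,t)$. In this run, $s$ and $t$ meet by time $d(s,t)/2$, so they are alive until they meet.

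\begin{lemma}\label{lem:mixed}
Up to time $T_j$, the mixed run has the same coloring as the AKR run on $S$. Before $T_j$, if the moat of $s$ or of $t$ contains no alive terminal of $X'$, then it separates $j$ and no other copy.
\end{lemma}
\begin{proof}
Let $W$ be a moat of the mixed run at a time $\tau$ before $s$ and $t$ meet. We show that $W$ is active exactly when it separates a copy in $S$.

If $W$ separates $j$, it is active. Suppose it separates $i\in S-j$. By Lemma~\ref{lem:monotone}, the terminals of $i$ are also in different moats of the AKR run on $S-j$. So $\tau<T'_i$, and $W$ contains an alive terminal of $X'$. This also proves the second assertion.

Conversely, let $W$ be active. If it contains $s$ or $t$, it separates $j$. Suppose it contains neither. Since $s$ and $t$ have not been eliminated, the table entries within $X'$ are the same as in the AKR run on $S-j$. By Lemma~\ref{lem:table}, the alive terminals of $W$ are therefore exactly the alive terminals of one moat of that run. The partner of any such terminal is alive and lies outside that moat, hence outside $W$. So $W$ separates a copy.
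\end{proof}

The next lemma is the reason for doubling the lifetimes. In the doubled run, the faster growth of the other terminals makes up for the absence of $s$ and $t$.

\begin{lemma}\label{lem:strict}
For every $\tau\le T_j$,
\[
\varphi_{S-j}(s,t)\le2A_j(\tau)+\rho_\tau(s,t).
\]
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_{S-j}$ and $\Phi=\varphi(s,t)$; these do not vary with time. Let $w$ be the table of the mixed run at time $\tau$. Let $h$ be the table distance of the doubled run on $S-j$ at time $2\tau$. We let the two tables eliminate the terminals of $X'$ in the same order. As $\tau$ advances, the entries of the second table fall at rate $4$ and those of $w$ at rate $2$. Hence, using Lemma~\ref{lem:table} and Definition~\ref{def:residual},
\[
\varphi\le h\le w\qquad\text{on the remaining terminals of }X'.
\]
The function $h$ satisfies the triangle inequality and is unchanged by eliminations. When $\tau$ advances by $\Delta$ without an elimination, $h$ drops to at most $(h-4\Delta)_+$.

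Before time $T_j$, call $x\in\{s,t\}$ \emph{lonely} if its moat contains no alive terminal of $X'$. By Lemma~\ref{lem:table}, if $x$ is not lonely then $w(x,z)=0$ for some alive $z\in X'$. Let $\alpha_x$ be the time for which $x$ has been lonely so far, and put
\[
\alpha=\alpha_s+\alpha_t,\qquad\Gamma=2w(s,t)+2\alpha-\Phi .
\]
Lemma~\ref{lem:mixed} gives $\alpha\le A_j(\tau)$. We prove that up to time $T_j$, for $x\in\{s,t\}$ and all remaining $v,v'\in X'$,
\begin{align}
h(v,v')&\le w(x,v)+w(x,v'),\tag{I1}\\
\varphi(x,v)&\le2\alpha_x+w(x,v),\tag{I2}\\
\Phi&\le2\alpha+w(s,t),\tag{I3}\\
h(v,v')&\le w(s,v)+w(t,v')+\Gamma.\tag{I4}
\end{align}
Note that (I3) is equivalent to $\Gamma\ge w(s,t)$. At time $0$, all four follow from $\varphi\le d$ and the triangle inequality for $d$.

\emph{Time steps.} Cut $[0,T_j]$ at the eliminations and at the times when an entry of $w$ reaches zero. Consider one piece, of length $\Delta$, and mark the values at its end with a superscript $+$. Loneliness does not change within the piece. If $x$ is not lonely, fix $z_x\in X'$ with $w(x,z_x)=0$. Every entry satisfies $w^+=(w-2\Delta)_+$.

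For (I1), we have
\[
h^+(v,v')\le\bigl(w(x,v)+w(x,v')-4\Delta\bigr)_+\le w^+(x,v)+w^+(x,v').
\]
For (I2), if $x$ is lonely then the right side does not decrease. Otherwise, the old (I2) and the new (I1) give
\[
\varphi(x,v)\le\varphi(x,z_x)+h^+(z_x,v)\le2\alpha_x+w^+(x,v).
\]

For $v\in X'$, define $v_x=v$ if $x$ is lonely, and $v_x=z_x$ otherwise. In both cases $w(x,v_x)+2\alpha_x$ does not decrease during the piece. So the right side of (I4) at the terminals $v_s,v'_t$ falls by at most $4\Delta$, through the term $2w(s,t)$. Consequently,
\begin{equation}\label{eq:star}
h^+(v_s,v'_t)\le\bigl(w^+(s,v_s)+w^+(t,v'_t)+\Gamma^+\bigr)_+ .
\end{equation}

For (I3), if $s$ or $t$ is lonely then the right side does not decrease. If neither is, then (I2) and~\eqref{eq:star} give
\[
\Phi\le\varphi(s,z_s)+h^+(z_s,z_t)+\varphi(z_t,t)\le2\alpha^++\max(\Gamma^+,0).
\]
If $\Gamma^+\le0$, this implies (I3). Otherwise it rearranges to $2\Phi\le4\alpha^++2w^+(s,t)$, which is (I3).

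The new (I3) shows that $\Gamma^+\ge0$, so the positive part in~\eqref{eq:star} can be dropped. Moreover,
\[
h^+(v,v_x)+w^+(x,v_x)\le w^+(x,v).
\]
This is trivial if $x$ is lonely, and follows from the new (I1) otherwise. Now (I4) follows from~\eqref{eq:star} and $h^+(v,v')\le h^+(v,v_s)+h^+(v_s,v'_t)+h^+(v'_t,v')$.

\emph{Eliminations.} When $z\in X'$ is eliminated, update the entries one at a time, and remove $z$ last. Entries within $X'$ do not occur in the invariants.

Suppose $w(x,v)$ is lowered to $w(x,z)+w(z,v)$. Then (I1), (I2), and (I4) for $v$ follow from the same inequalities for $z$, by the triangle inequality and $\varphi(z,v)\le h(z,v)\le w(z,v)$. The case $v=v'$ is trivial, since then $h(v,v')=0$ and $\Gamma\ge0$.

Suppose $w(s,t)$ is lowered to $w(s,z)+w(z,t)$. Adding (I2) for $(s,z)$ and for $(t,z)$ gives (I3), so $\Gamma\ge w(s,t)$ still holds. Applying (I1) twice gives
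\[
h(v,v')\le h(v,z)+h(z,v')\le w(s,v)+w(s,z)+w(t,z)+w(t,v'),
\]
which implies (I4).

\emph{Conclusion.} By Lemmas~\ref{lem:table} and~\ref{lem:mixed}, $\rho_\tau(s,t)$ is the length of a shortest $s$--$t$ path in $w$. If this path is the single entry $w(s,t)$, apply (I3). Otherwise apply (I2) to its first and last entries, and $\varphi\le w$ to the others. In both cases $\Phi\le2\alpha+\rho_\tau(s,t)$.
\end{proof}

\paragraph{The cost of doubling.}
The extra growth in the doubled run takes place around moats that have stopped growing in the AKR run. We now name these moats.

\begin{definition}
A \emph{dead set} is a moat $Z$ of the AKR run on $S$ that contains a terminal and separates no copy. Let $r_Z$ be the time at which it is formed. Each copy \emph{belongs to} the smallest dead set that contains its terminals.
\end{definition}

Every copy with terminals in $Z$ has $T_i\le r_Z$. At least one of the moats that merge into $Z$ is active just before $r_Z$. A copy separated by that moat has $T_i=r_Z$, and so belongs to $Z$. Fix one such copy as the \emph{leader} of $Z$, and put
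\begin{align*}
\sigma_Z&=\max\{T_i:\ i\text{ belongs to }Z\text{ and is not its leader}\},\\
\theta_Z&=\max\{r_{Z'}:\ Z'\subsetneq Z\text{ is a dead set}\},\\
\omega_Z&=\max(\sigma_Z,\theta_Z),
\end{align*}
where an empty maximum is $0$. All three are at most $r_Z$. Sums over $Z$ below range over the dead sets.

\begin{lemma}\label{lem:double}
$D_S\le Y_1+Y_2+\sum_Z\bigl(r_Z-(2\theta_Z-r_Z)_+\bigr)$.
\end{lemma}
\begin{proof}
Consider an active moat of the doubled run at time $\tau$. It contains a terminal of a copy $i$ with $\tau<2T_i$. By Lemma~\ref{lem:monotone}, it contains the whole AKR moat of that terminal at time $\tau$. This AKR moat is either active, or a dead set $Z$ with $r_Z\le\tau<2T_i\le2r_Z$. Distinct moats of the doubled run give distinct AKR moats. Hence
\[
D_S\le Y_1+Y_2+\sum_Zo_Z,
\]
where $o_Z\le r_Z$ is the amount of time in $[r_Z,2r_Z)$ during which $Z$ is still an AKR moat.

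For each $Z$ with $\theta_Z>0$, choose a dead set $Z'\subsetneq Z$ with $r_{Z'}=\theta_Z$. It is a maximal dead proper subset of $Z$, so different sets $Z$ choose different sets $Z'$. Since $Z'$ is no longer a moat at time $r_Z$,
\[
o_{Z'}\le\min(r_{Z'},\,r_Z-\theta_Z)=r_{Z'}-(2\theta_Z-r_Z)_+ .
\]
Summing these bounds, and using $o_Z\le r_Z$ for the sets never chosen, proves the lemma.
\end{proof}

Most of this extra growth can be charged to the moats of two copies per dead set.

\begin{lemma}\label{lem:two}
$\sum_Z(r_Z+\sigma_Z)\le Y_1/2+Y_2$.
\end{lemma}
\begin{proof}
For each dead set $Z$, mark its leader and, if other copies belong to $Z$, one of them that attains $\sigma_Z$. Before time $T_i$, exactly two moats separate copy $i$, so the moats separating $i$ have total growth $2T_i$.

If a moat $W$ separates $i$, then by laminarity a dead set contains $W$ exactly when it contains the terminals of $i$. Thus all copies separated by $W$ belong to the same dead set, and $W$ separates at most $\min(n(W),2)$ marked copies. Summing $2T_i$ over the marked copies gives $2\sum_Z(r_Z+\sigma_Z)\le Y_1+2Y_2$.
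\end{proof}

The rest is paid for by a saving in the residual distance of each leader.

\begin{lemma}\label{lem:rent}
$\displaystyle\sum_{j\in S}\varphi_{S-j}(s_j,t_j)\le2Y_1-2\sum_Z(r_Z-\omega_Z)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:strict} with $\tau=T_j$ gives $\varphi_{S-j}(s_j,t_j)\le2A_j(T_j)$ for every copy $j$. It suffices to improve this by $2(r_Z-\omega_Z)$ when $j$ is the leader of $Z$. Write $T=T_j=r_Z$ and $\omega=\omega_Z$.

Every other copy with terminals in $Z$ belongs to $Z$ or to a smaller dead set, so it is connected by time $\omega$. During $[\omega,T)$, the only active moats inside $Z$ are therefore those of $s_j$ and $t_j$, and they separate only $j$. This gives
\[
A_j(\omega)=A_j(T)-2(T-\omega).
\]
Build a forest during the run: whenever moats merge, add a minimal set of newly fully colored edges that joins them. Each moat then spans a subtree, and a forest edge is colored only while its ends lie in different moats. Let $P$ be the $s_j$--$t_j$ path in this forest. It lies in $Z$ and is fully colored at time $T$. During $[\omega,T)$, each of the two active moats in $Z$ colors exactly one edge of $P$. Hence $\rho_\omega(s_j,t_j)\le2(T-\omega)$. Lemma~\ref{lem:strict} with $\tau=\omega$ now yields
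\[
\varphi_{S-j}(s_j,t_j)\le2A_j(T)-4(T-\omega)+2(T-\omega)=2A_j(T)-2(T-\omega).\qedhere
\]
\end{proof}

\paragraph{Combining the bounds.}
The last three lemmas give an inequality that holds for every sample.

\begin{lemma}\label{lem:combine}
For every $S$,
\[
2D_S+\frac1p\sum_{j\in S}\varphi_{S-j}(s_j,t_j)\le\Bigl(\frac52+\frac2p\Bigr)Y_1+3Y_2 .
\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:double} and~\ref{lem:rent}, and since $p\le1$, the left side is at most
\[
2(Y_1+Y_2)+\frac2pY_1+\sum_Z\bigl(2\omega_Z-2(2\theta_Z-r_Z)_+\bigr).
\]
We claim that the term of $Z$ is at most $r_Z+\sigma_Z$. If $\omega_Z=\sigma_Z$, it is at most $2\sigma_Z\le r_Z+\sigma_Z$. If $\omega_Z=\theta_Z$, it is at most $2\theta_Z-(2\theta_Z-r_Z)=r_Z$. Lemma~\ref{lem:two} completes the proof.
\end{proof}

\begin{theorem}\label{thm:ratio}
The set $F$ bought by \RoB{} satisfies
\[
\Ex[\cost(F)]\le\frac{13+5e^{-2}}{4}\cdot\OPT<3.4192\cdot\OPT .
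\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:scaling} for each fixed sample. This gives
\[
\Ex[\cost(F)]\le\Ex\Bigl[2D_S+\sum_{j=1}^kq_j\,\varphi_S(s_j,t_j)\Bigr].
\]
Next, apply Lemma~\ref{lem:poisson}(a) to each $N_j$, conditioning on the other counts:
\[
\Ex\Bigl[\sum_{i\in S}\varphi_{S-i}(s_i,t_i)\Bigr]=p\sum_{j=1}^kq_j\,\Ex[\varphi_S(s_j,t_j)].
\]
Put $a=\frac52+\frac2p$. Since $p<4/7$, we have $a/2>3$. Therefore
\begin{align*}
\Ex[\cost(F)]&\le\Ex[aY_1+3Y_2]&&\text{(Lemma~\ref{lem:combine})}\\
&\le a\,\Ex[Y_1+Y_2/2]\\
&\le ap\cdot\OPT.&&\text{(Lemma~\ref{lem:lower})}
\end{align*}
Finally, $ap=2+\frac52p=(13+5e^{-2})/4$.
\end{proof}

It remains to replace the real random numbers by finitely many random bits. The following theorem does this and completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:time}
\RoB{} can be implemented in polynomial time with expected cost at most $3.42\cdot\OPT$.
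\end{theorem}
\begin{proof}
The AKR run has fewer than $|V|$ merges, and each merge time is a rational number of polynomial bit length. \ScaledBuy{} has at most $2k$ phases. Each phase consists of a minimum spanning forest computation, shortest-path computations, and table updates. So the algorithm runs in polynomial time whenever $u$ has polynomial bit length.

Fix the sample and a deterministic rule for breaking ties. \ScaledBuy{} makes polynomially many comparisons that depend on $u$, each between two affine functions of $u$. Hence $[0,1]$ splits into at most $2^{\mathrm{poly}}$ intervals on which its output is constant. For any prescribed $\eta=2^{-\mathrm{poly}}$, we can therefore round $u$ and the sampling probabilities to polynomially many bits so that the distribution of $F$ changes by at most $\eta$ in total variation.

Every solution costs at most $c(E)(1+\sum_jq_j)$, while $\OPT\ge\min(1,q_1)\min_ec_e$. The ratio of these two quantities is at most $2^{\mathrm{poly}}$. So we can choose $\eta$ such that the rounding adds at most $10^{-4}\cdot\OPT$ to the bound of Theorem~\ref{thm:ratio}.
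\end{proof}

\end{document}
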